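\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Theorem}[Proposition]{Theorem}
\newtheorem{Corollary}[Proposition]{Corollary}
\def\R{\mathbb{R}}
\numberwithin{equation}{section}

\title{On the Logarithmic Growth Law for Entire Solutions\\ of a Singular Monge--Amp\`ere Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a convex function on $\R^d$, $d\geq 2$, whose Monge--Amp\`ere measure behaves like $|x|^{1-d}dx$ at infinity either is $O(|x|^{3/2})$ or equals $c\,(x\cdot e)^2/\log|x|$ to leading order, for some $c>0$ and some unit vector $e$. For the equation $\det D^2u=|x|^{1-d}$, this determines the logarithmic factor in the growth of the fastest solutions, which Wang and Li \cite{WL} found in the plane and left open for $d\geq3$. The proof combines a balance of masses with Alexandrov's maximum principle and needs no estimate on second derivatives. We also obtain the asymptotic length and cross-sectional volume of the sublevel sets of the conjugate function, and a dichotomy for translators of the flow by the cube root of the Gauss curvature.
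\end{abstract}

\noindent\textit{Keywords:} Monge--Amp\`ere equation; entire solutions; non-doubling measures; Gauss curvature flow.

\section{Introduction: entire solutions and their growth}

By the theorem of J\"orgens, Calabi and Pogorelov \cite{Jo,Cal,Po}, the convex solutions of $\det D^2u=1$ on $\R^d$ are quadratic polynomials. They remain asymptotically quadratic when the right-hand side is modified on a compact set \cite{CL}. Much less is known when the right-hand side behaves like a power of $|x|$. For doubling data, entire solutions with polynomial bounds were constructed in \cite{CW,JW}. In the plane, precise asymptotics were obtained at the origin in \cite{DS}, and at infinity, for positive powers, in \cite{CCK}.

We are concerned here with the equation
\begin{equation}\label{eq:main}
\det D^2u=|x|^{1-d}\qquad\text{in }\R^d,\quad d\geq2,
\end{equation}
whose right-hand side is not doubling on convex sets. It arises in two settings. In statistics, $|x|^{1-d}$ is, up to a constant, the reference density for center-outward quantiles \cite{CGHH,Fi2}, and blow-ups of quantile potentials at the median solve \eqref{eq:main}. In geometry, the Legendre transform of a graph that translates under the flow by the cube root of the Gauss curvature solves the same equation with $(1+|x|^2)^{1/2}$ in place of $|x|$.

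The growth of solutions of \eqref{eq:main} was recently analyzed by Wang and Li \cite[Theorem~1.2]{WL}. Normalize an entire convex solution by $u\geq0=u(0)$, and put $M(R):=\max_{|x|=R}u(x)$. They show that
\begin{equation}\label{eq:WL}
\lim_{R\to\infty}\frac{\log M(R)}{\log R}=1+\frac1k\qquad\text{for some }k\in\{1,\dots,d\},
\end{equation}
that every such $k$ occurs, and that $M(R)$ is comparable to $R^{1+1/k}$ when $k\geq2$. The fastest solutions, those with $k=1$, behave differently. For $d=2$ they satisfy $M(R)\sim cR^2/\log R$ \cite[Theorem~B.1]{WL}. For $d\geq3$, the logarithmic factor is stated as an open problem in \cite[Section~1.2]{WL}. The planar proof applies Green's identity to a quasilinear equation for a partial Legendre transform of $u$. In higher dimensions that equation is fully nonlinear.

We settle this problem in all dimensions. Theorem~\ref{th:main} below states that either $u(x)=O(|x|^{3/2})$, or
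$$u(x)=\frac{c\,(x\cdot e)^2}{\log|x|}+O\Big(\frac{|x|^2}{(\log|x|)^{13/12}}\Big)\qquad\text{as }|x|\to\infty$$
for some $c>0$ and some unit vector $e$. The power of the logarithm thus does not depend on the dimension. No growth condition is imposed, \eqref{eq:WL} is not used, and \eqref{eq:main} is only required to hold asymptotically, so that translators are covered as well.

A heuristic computation explains the logarithm. Write $x=te+z$ with $z\perp e$. At the height $u(Re)$, the sections of $u$ extend to $|z|\approx L=R^{2+o(1)}$, and a tube of that radius carries a mass proportional to $\log(L/|t|)$ per unit length. If $u$ were of the form $\varphi(t)+\Phi(z)$ there, then $\varphi''$ would be proportional to $\log(L/|t|)$. Between $t=R$ and $t=2R$ it would lose the fraction $\log2/\log R$ of its value, just as $1/\log t$ does.

The difficulty is to justify this with an error small compared to $1/\log R$, while knowing nothing about the shape of the sections in the $z$ variables. We use the fact that almost all the mass of a section lies in a thin tube, on which $u$ is essentially a function of $t$. Alexandrov's maximum principle requires a bound on the mass but none on the density, a feature used in \cite{dBGH} to deal with the pole of $|x|^{1-d}$. Applied outside the tube, it shows that $u$ splits approximately on the whole section.

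Section~\ref{sec:2} contains the proof of the theorem. Its first step, in Section~\ref{sec:22}, follows \cite{WL} in normalizing the sublevel sets of the conjugate function by John's lemma. The observations that a collapsed limit has constant cross-section, and that the long axis then stabilizes, are also taken from \cite{WL}. We give a direct proof of the case we need, under our weaker assumption. Section~\ref{sec:3} collects some consequences.

\section{Growth of entire solutions}\label{sec:2}

\subsection{The Monge--Amp\`ere measure}\label{sec:21}

Throughout, $d\geq2$ and $m:=d-1$. We write $|E|$ for the Lebesgue measure of $E$ in the appropriate dimension, and $a_m$ for the area of the unit sphere of $\R^m$ (so that $a_1=2$). Constants denoted by $C$, or implicit in $O$ and $\asymp$, may depend on the solution. Those denoted by $C_d$ depend on $d$ only.

The Monge--Amp\`ere measure of a convex function $u$ is $\mu_u(E):=|\partial u(E)|$. It is weakly continuous under locally uniform convergence, and its absolutely continuous part has density $\det D^2u$. We need three further standard facts. The first two can be found in \cite[Chapter~2]{Fi}, and the third follows from Minkowski's determinant inequality.
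\begin{itemize}
\item[(M1)] If $u_1,u_2$ are convex, $\mu_{u_1}\geq\mu_{u_2}$ on a bounded open set $U$, and $u_1\leq u_2$ on $\partial U$, then $u_1\leq u_2$ in $U$.
\item[(M2)] Every finite measure on a bounded open convex set $S$ equals $\mu_\chi$ for a convex $\chi\in C(\bar S)$ vanishing on $\partial S$. By Alexandrov's maximum principle and John's lemma, $|\chi|^d\leq C_d|S|\mu_\chi(S)$.
\item[(M3)] If $\mu_{u_i}\geq f_i^d\,dx$ on an open set, with $f_i\geq0$ for $i=1,2$, then $\mu_{u_1+u_2}\geq(f_1+f_2)^d\,dx$ there.
\end{itemize}

\noindent{\bf Assumption A.} The function $u:\R^d\to\R$ is convex, $u\geq0=u(0)$, and there is $\gamma\in(0,1)$ such that, outside some ball, $\mu_u$ has a density of the form $|x|^{1-d}\big(1+O(|x|^{-\gamma})\big)$.\medskip

This assumption is in force in the whole of Section~\ref{sec:2}. The normalization at the origin can always be achieved by subtracting an affine function.

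We first compute the mass of a wide cylinder. Let $e$ be a unit vector and $G$ a symmetric positive definite map of $e^\perp$, with smallest eigenvalue $g$. For $R\geq1$, put
\begin{equation}\label{eq:X}
X(t,z):=R\,(te+Gz),\qquad D_r:=\{z\in e^\perp:|z|\leq r\}.
\end{equation}

\begin{Lemma}\label{lem:cyl}
There is a number $T_G=\log g+O(1)$, depending only on $G$, such that, for $L\geq1$, $r\geq L/g$ and every interval $I\subset[-L,L]$,
$$\frac{\mu_u(X(I\times D_r))}{a_mR}=\int_I\Big(T_G+\log\frac r{|t|}\Big)dt+O\Big(\frac{L^3}{(rg)^2}+LR^{-\gamma}\Big).$$
\end{Lemma}

\begin{proof}
The total variation of $\mu_u-|x|^{-m}dx$ on the slab $\{|x\cdot e|\leq RL\}$ is $O((RL)^{1-\gamma})$, so we may replace $\mu_u$ by $|x|^{-m}dx$. In polar coordinates for $Gz$, the left-hand side then is the integral over $t\in I$ of the average, over unit vectors $\theta\in e^\perp$, of
$$\int_0^{r/|G^{-1}\theta|}\frac{s^{m-1}\,ds}{(t^2+s^2)^{m/2}}=\log\frac r{|t|}-\log|G^{-1}\theta|+c_m+O\Big(\frac{t^2}{(rg)^2}\Big),$$
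where $c_m$ is a constant. If $\theta_1$ is the component of $\theta$ along an eigenvector for $g$, then $|\theta_1|/g\leq|G^{-1}\theta|\leq1/g$. Hence the average of $-\log|G^{-1}\theta|$ is $\log g+O(1)$.
\end{proof}

\subsection{Some results on the sublevel sets of the conjugate}\label{sec:22}

Let $v:=u^*$ be the Legendre transform of $u$. It may take the value $+\infty$, it is superlinear, and $v\geq0=v(0)$. For $H>0$, set
$$K_H:=\{v\leq H\},\qquad\Delta(H):=\operatorname{diam}K_H.$$
These sets are compact and convex, $K_H\subset K_{sH}\subset sK_H$ for $s\geq1$, and $\Delta(H)=o(H)$. Since $\mu_u\neq0$, they contain a fixed ball once $H$ is large. John's lemma then provides a point $y_H$ and an ellipsoid $\mathcal E_H$, centered at the origin, with
$$y_H+\mathcal E_H\subset K_H\subset y_H+d\,\mathcal E_H .$$
As $0\in K_H$, we also have $K_H\subset2d\,\mathcal E_H$. Let $l_1(H)\geq\dots\geq l_d(H)$ be the semiaxes of $\mathcal E_H$, and $e_H$ a unit vector along the longest one. Then $l_d$ is bounded away from zero, and $2l_1\leq\Delta\leq2d\,l_1$.

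\begin{Lemma}\label{lem:vol}
For large $H$, $\ |K_H|\asymp\dfrac H{l_1}\log\dfrac{2l_1}{l_2}$.
\end{Lemma}

\begin{proof}
Let $\mathcal E_H^\circ$ be the polar of $\mathcal E_H$. Since $0\leq v\leq H$ on $K_H$, the subgradients of $v$ at the points of $y_H+\frac12\mathcal E_H$ lie in $2H\mathcal E_H^\circ$. Hence $|K_H|\leq C_d\,\mu_u(2H\mathcal E_H^\circ)$.

Conversely, let $y\in\partial u(x)$ with $v(y)>H$. Then $y':=Hy/v(y)\in K_H$, and $x\cdot y'\geq H$ because $x\cdot y=u(x)+v(y)\geq v(y)$. This is impossible for $x\in(H/3d)\mathcal E_H^\circ$. Hence $|K_H|\geq\mu_u((H/3d)\mathcal E_H^\circ)$.

Finally,
$$\int_{H\mathcal E_H^\circ}|x|^{1-d}dx=H\int_{|\theta|=1}\Big(\sum_il_i^2\theta_i^2\Big)^{-1/2}d\theta\asymp\frac H{l_1}\log\frac{2l_1}{l_2},$$
as one sees by bounding the sum between $l_1^2\theta_1^2+l_2^2\theta_2^2$ and $l_1^2\theta_1^2+l_2^2$. This quantity tends to infinity, so by Assumption~A it is comparable to both masses above.
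\end{proof}

The next lemma shows that a sublevel set that looks like a needle grows in length, but not in width.

\begin{Lemma}\label{lem:needle}
Suppose that $H_j\to\infty$ and $l_2(H_j)/l_1(H_j)\to0$. Then, for every $s>0$,
$$\frac{\Delta(sH_j)}{\Delta(H_j)}\to\sqrt s\qquad\text{and}\qquad\limsup_j\frac{l_2(sH_j)}{l_2(H_j)}\leq C_d,$$
and the Hausdorff distance between $K_{H_j}/\Delta(H_j)$ and $[-\frac12,\frac12]e_{H_j}$ tends to zero.
\end{Lemma}

\begin{proof}
We may pass to subsequences. For each $j$, use the principal axes of $\mathcal E_{H_j}$ as coordinates, write $x=(t,z)$ and $y=(p,\eta)$ in $\R\times\R^m$, and put
$$L_j:=\operatorname{diag}(l_1,\dots,l_d),\qquad v_j(y):=\frac{v(L_jy)}{H_j},\qquad u_j(x):=v_j^*(x)=\frac{u(H_jL_j^{-1}x)}{H_j}.$$
The set $\{v_j\leq1\}$ contains a unit ball and lies in $\{|y|\leq2d\}$. By \cite[Chapter~7 and Theorem~11.34]{RW}, we may assume that $v_j$ and $u_j$ epi-converge to conjugate closed convex functions $v_\infty$ and $u_\infty$. The convergence is locally uniform in the interiors of their domains, and $\{v_j\leq s\}\to\{v_\infty\leq s\}$ in Hausdorff distance for every $s>0$. Both limits are nonnegative and vanish at the origin. The sublevel sets of $v_\infty$ are bounded, so $u_\infty$ is finite near the origin. The interior $\Omega$ of the domain of $v_\infty$ is not empty.

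Apply Lemma~\ref{lem:cyl} with $X=H_jL_j^{-1}$, so that $R=H_j/l_1$ and $g=l_1/l_2$ tend to infinity. We have $\mu_{u_j}(E)=\mu_u(X(E))/\det L_j$, and $\det L_j\asymp R\log g$ by Lemma~\ref{lem:vol}. Along a subsequence, therefore, $\mu_{u_j}$ converges vaguely to $\mu_\infty:=c_0\,dt\otimes\delta_0$, where $0<c_0<\infty$. Since $\nabla v_j\to\nabla v_\infty$ a.e.\ in $\Omega$, Fatou's lemma gives
\begin{equation}\label{eq:fatou}
|\{y\in\Omega:\nabla v_\infty(y)\in E\}|\leq\mu_\infty(\bar E)\qquad\text{for bounded open }E.
\end{equation}
Thus $\nabla_\eta v_\infty=0$ a.e., and $v_\infty(p,\eta)=\psi(p)$ on $\Omega$ for some convex $\psi$. In particular, the slices $\Omega_p:=\{\eta:(p,\eta)\in\Omega\}$ are bounded.

Suppose that $p\leq p_0$ on $\Omega$. Then $u_\infty(t,0)\leq p_0t$ for $t>0$, so the half-axis $\{(t,0):t>0\}$ is interior to the domain of $u_\infty$. Its image under $\partial u_\infty$ therefore has infinite measure. But that image lies in $\bar\Omega\cap\{0\leq p\leq p_0\}$, which is bounded because $\Omega$ is convex with bounded slices. So $p$ is unbounded above on $\Omega$, and likewise below. The set $\Omega$ then has recession directions $(1,b)$ and $(-1,b')$, and boundedness of the slices forces $b'=-b$. Hence $\Omega_p=\Omega_0+pb$ for all $p\in\R$.

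For $t$ interior to the domain of $\psi^*$, the point $(t,0)$ is interior to the domain of $u_\infty$, and $\partial u_\infty(t,0)=\{(p,\eta)\in\bar\Omega:p\in\partial\psi^*(t)\}$. It follows that $|\Omega_0|(\psi^*)''=c_0$ on that interval. If the interval had a finite endpoint $t_0$, then $\psi'$ would equal $t_0$ on a half-line, contradicting \eqref{eq:fatou}. So $\psi^*$ and $\psi$ are positive multiples of $t^2$ and $p^2$. We conclude that, for some $p_1>0$,
$$\{v_j\leq s\}\longrightarrow\{(p,\eta):|p|\leq p_1\sqrt s,\ \eta-pb\in\bar\Omega_0\}.$$
Applying $L_j/l_1$, which tends to the projection onto the first axis, gives the first and the last assertion. Moreover $|\eta|\leq2d$ on $\Omega_0$. For large $j$, the set $K_{sH_j}$ thus lies within distance $3d\,l_2(H_j)$ of a line, which gives the second assertion.
\end{proof}

\begin{Proposition}\label{prop:dich}
Either $u(x)=O(|x|^{3/2})$ as $|x|\to\infty$, or there is a unit vector $e_*$ such that the following hold as $H\to\infty$.
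\begin{itemize}
\item[(i)] $\Delta(sH)/\Delta(H)\to\sqrt s$ for every $s>0$, and $|K_H|\asymp H\log H/\Delta(H)$.
\item[(ii)] With a suitable choice of signs, $|e_H-e_*|\leq H^{-1/2+o(1)}$. The set $K_H$ lies within distance $H^{o(1)}$ of $\R e_*$, and $K_H/\Delta(H)\to[-\frac12,\frac12]e_*$.
\item[(iii)] With $R_H:=4H/\Delta(H)$, we have $u(R_Hx)/H\to(x\cdot e_*)^2$ locally uniformly.
\end{itemize}
\end{Proposition}

\begin{proof}
Put $\epsilon(H):=l_2/l_1$. If $\liminf\epsilon>0$, Lemma~\ref{lem:vol} gives $l_1^2\leq C|K_H|\leq CH/l_1$. Then $v(y)\geq|y|^3/C-C$, and $u(x)=O(|x|^{3/2})$.

Assume that $\liminf\epsilon=0$. By Lemma~\ref{lem:needle}, there is $s_0>1$, depending only on $d$, such that $\epsilon(s_0H)\leq\epsilon(H)/2$ whenever $H$ is large enough and $\epsilon(H)$ is small enough. So $\epsilon$ tends to zero along a geometric sequence. The semiaxes change by bounded factors between $H$ and $s_0H$, whence $\epsilon(H)\to0$. Lemma~\ref{lem:needle} now applies to every sequence, and $\Delta$ is regularly varying with index $1/2$. In particular, $\Delta(H)=H^{1/2+o(1)}$. By Lemma~\ref{lem:vol},
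$$l_2\leq C|K_H|/l_1\leq CH\log H/l_1^2=H^{o(1)}.$$
Hence $\log(l_1/l_2)\asymp\log H$, which completes the proof of (i).

For $H\leq H'\leq2H$, a point of $K_H$ with norm at least $\Delta(H)/2$ lies within $H^{o(1)}$ of both $\R e_H$ and $\R e_{H'}$. The angle between these lines is therefore at most $H^{-1/2+o(1)}$. Summing over dyadic heights, and using the last assertion of Lemma~\ref{lem:needle}, we obtain (ii).

For (iii), write
$$\frac{u(R_Hx)}H=\sup_{s>0}\Big(\max_{y\in K_{sH}}\frac{4\,x\cdot y}{\Delta(H)}-s\Big).$$
The inner maximum is monotone in $s$ and tends to $2\sqrt s\,|x\cdot e_*|$. By Potter's bounds \cite[Theorem~1.5.6]{BGT}, it is at most $C|x|s^{2/3}$ for $s\geq1$. So the supremum tends to $(x\cdot e_*)^2$, and convexity makes the convergence locally uniform.
\end{proof}

\subsection{Approximate splitting}\label{sec:23}

Until Theorem~\ref{th:main}, we assume the second alternative of Proposition~\ref{prop:dich}. For a large height $h$, put
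$$P:=\Delta(h)/4,\qquad R:=R_h=h/P,\qquad\rho:=R/P,\qquad\tau:=\log R.$$
Then $\tau\sim\frac12\log h$ and $\log\rho=o(\tau)$. All limits are taken as $h\to\infty$. We write $Y\lessapprox Z$ for $Y\leq\tau^{o(1)}Z$, uniformly in all other variables within the stated ranges. By Potter's bounds,
\begin{equation}\label{eq:potter}
\Delta(sh)=\tau^{o(1)}\sqrt s\,P,\qquad\frac{|K_{sh}|}{\Delta(sh)}=\rho\,\tau^{1+o(1)}\qquad\text{for }\tau^{-1}\leq s\leq\tau^{30}.
\end{equation}

We normalize $u$ at all these heights at once. Let $h_0:=h/\tau$, $h_1:=\tau^{30}h$, $y_0:=y_{h_0}$ and $e:=e_{h_1}$, and let $\pi$ be the orthogonal projection onto $e^\perp$. Write $\mathcal E_{h_0}\cap e^\perp=AD_1$, with $A$ symmetric and positive definite. Then $AD_1\subset\pi(K_{h_1}-y_0)$ and
$$\frac{|K_{h_0}|}{C_d\,\Delta(h_0)}\leq|AD_1|\leq|\pi K_{h_1}|\leq C_d\frac{|K_{h_1}|}{\Delta(h_1)}.$$
A convex set of volume $V$ that contains $D_1$ is contained in $D_{C_dV}$. So \eqref{eq:potter} gives
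\begin{equation}\label{eq:A}
\det A=\rho\,\tau^{1+o(1)},\qquad|A^{-1}\pi(y-y_0)|\lessapprox1\quad\text{for }y\in K_{h_1}.
\end{equation}
The eigenvalues of $A$ are bounded away from zero, hence at most $\rho\tau^2$. With $X$ as in \eqref{eq:X} for $G:=PA^{-1}$, define
$$w(t,z):=\frac{u(X(t,z))-y_0\cdot X(t,z)}h,\qquad\phi(t):=w(t,0),\qquad S_N:=\{w<N\}.$$
Then $w(0,0)=0$ and
\begin{equation}\label{eq:wstar}
w^*(p,\eta)=v(y_0+Ppe+A\eta)/h.
\end{equation}
Since $|y_0|/P\lessapprox\tau^{-1/2}$, Proposition~\ref{prop:dich} shows that
\begin{equation}\label{eq:phi}
\phi(t)\to t^2\quad\text{locally uniformly}.
\end{equation}

\begin{Lemma}\label{lem:bounds}
We have $w(t,z)\geq|z|-1/\tau$ everywhere. Moreover, for $1\leq N\leq\tau^{25}$:
\begin{itemize}
\item[(i)] on $S_N$, $|t|\lessapprox\sqrt N$ and $|z|\leq2N$;
\item[(ii)] if $t^2+|z|\leq N$ and $(p,\eta)\in\partial w(t,z)$, then $|p|\lessapprox\sqrt N$ and $|\eta|\lessapprox1$.
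\end{itemize}
\end{Lemma}

\begin{proof}
The first claim holds because $w^*\leq1/\tau$ on $\{0\}\times D_1$. Let $1\leq s\leq\tau^{30}$. By \eqref{eq:potter} and \eqref{eq:A}, $|p|\lessapprox\sqrt s$ and $|\eta|\lessapprox1$ on $\{w^*\leq s\}$. By Proposition~\ref{prop:dich}(ii), this set contains points with $\pm p\gtrapprox\sqrt s$, for both signs. Taking $s=N$ and inserting these points in $w\geq pt+\eta\cdot z-N$ proves (i).

For (ii), fix $\varepsilon\in(0,1)$ and let $s:=\tau^\varepsilon N$. The concave function $F(p',\eta'):=p't+\eta'\cdot z-w^*(p',\eta')$ is maximal at $(p,\eta)$. Hence $F\geq F(0,0)\geq-1$ on the segment from the origin to $(p,\eta)$. At a point where $w^*=s$, however, $F\leq\tau^{o(1)}(\sqrt{sN}+N)-s<-1$. So $w^*(p,\eta)\leq s$, and (ii) follows since $\varepsilon$ is arbitrary.
\end{proof}

The measure of $w$ is $\mu_w=\lambda\hat\mu$, where
$$\hat\mu(E):=\frac{\mu_u(X(E))}{a_mR},\qquad\lambda:=\frac{a_m\rho}{\det A}=\tau^{-1+o(1)}.$$
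From now on $r:=\tau^{-10}$, and we call $\R\times D_r$ the \emph{tube}. The smallest eigenvalue of $G$ satisfies $\log g=\tau+O(|\log\rho|+\log\tau)$. By Lemma~\ref{lem:cyl}, for all intervals $I\subset[-\tau^{13},\tau^{13}]$,
\begin{equation}\label{eq:in}
\hat\mu(I\times D_r)=\int_I(T-\log|t|)\,dt+O(R^{-\gamma/2}),\qquad T=\tau+O(|\log\rho|+\log\tau),
\end{equation}
with $T$ independent of $I$. Outside the tube $|Gz|\geq R^{1-o(1)}$, so Assumption~A gives
\begin{equation}\label{eq:out}
d\hat\mu=\big(1+O(R^{-\gamma/2})\big)\,dt\,d\nu(z)\qquad\text{on }\{|t|\leq\tau^{13},\ |z|>r\},
\end{equation}
where $d\nu:=a_m^{-1}|Gz|^{-m}\det G\,dz$. All we use about $\nu$ is that it is invariant under dilations and that $\nu(D_{r_2}\setminus D_{r_1})=\log(r_2/r_1)$.

In the tube, slopes in the $t$ direction are essentially those of $\phi$. For an interval $I=[t_1,t_2]$ and $\xi\in\R$, write $I^\xi:=[t_1-\xi,t_2+\xi]$, which may be empty. Call $\Pi=[p_1,p_2]$ a \emph{slope interval} for $I$ if $p_i\in\partial\phi(t_i)$ for $i=1,2$. Suppose that $|t|,|t_i|\leq\tau^{12}$, $z\in D_r$ and $(p,\eta)\in\partial w(t,z)$. Each $p_i$ is the first component of a subgradient of $w$ at $(t_i,0)$. Monotonicity of $\partial w$ and Lemma~\ref{lem:bounds}(ii) therefore give $(p-p_i)(t-t_i)\geq-\tau^{-8}$. With $\xi:=\tau^{-4}$, it follows that
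\begin{equation}\label{eq:pair}
t\in I^{-\xi}\ \Rightarrow\ p\in\Pi^\xi,\qquad\qquad p\in\Pi^{-\xi}\ \Rightarrow\ t\in I^\xi.
\end{equation}

A first, coarse, balance of masses shows that $\phi'$ is nearly affine.

\begin{Lemma}\label{lem:coarse}
Let $s\geq1$, $\tau s^2\leq N\leq\tau^{20}$ and $s\leq\Gamma\leq\tau^{12}$. Suppose that $|t|\leq\Gamma$ whenever $(t,z)\in S_N$, $(p,\eta)\in\partial w(t,z)$ and $p\in\partial\phi([-s,s])$. Then there is a number $\alpha_s$ such that
$$\big||\Pi|-\alpha_s|I|\big|\lessapprox\frac{s^2}{\sqrt N}+\frac\Gamma\tau$$
for every interval $I\subset[-s,s]$ and every slope interval $\Pi$ for $I$.
\end{Lemma}

\begin{proof}
Let $J:=\{\eta:\eta\cdot z\leq N\text{ for all }(t,z)\in S_N\}$. Lemma~\ref{lem:bounds} gives $D_{1/2}\subset J\subset D_{\tau^{o(1)}}$ and $|p|\lessapprox s$ on $\partial\phi([-s,s])$. The two statements below then hold for a suitable $\kappa\lessapprox s/\sqrt N\leq\tau^{-1/2}$.

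First, if $|t|\leq s$, $z\in D_r$ and $(p,\eta)\in\partial w(t,z)$, then $\eta\in(1+\kappa)J$. Indeed, for $(t',z')\in S_N$,
$$\eta\cdot z'\leq w(t',z')-w(t,z)-p(t'-t)+\eta\cdot z\leq N+\tau^{o(1)}s\sqrt N.$$
Second, $\Pi\times(1-\kappa)J\subset\partial w(S_N)$. Indeed, for $(p,\eta)$ in this product, the function $pt+\eta\cdot z-w$ vanishes at the origin and is at most $\tau^{o(1)}s\sqrt N-\kappa N<0$ on $\partial S_N$. So it has a maximum in $S_N$.

Combining these statements with \eqref{eq:pair}, \eqref{eq:out} and the hypothesis on $\Gamma$, we get
\begin{align*}
\lambda\hat\mu(I^{-\xi}\times D_r)&\leq(1+\kappa)^m|\Pi^\xi||J|,\\
(1-\kappa)^m|\Pi^{-\xi}||J|&\leq\lambda\hat\mu(I^\xi\times D_r)+C\lambda\Gamma\log\tau.
\end{align*}
By \eqref{eq:in}, $\hat\mu(I^{\pm\xi}\times D_r)=T|I|+O(s\log\tau)$. Since $\lambda/|J|\lessapprox1/\tau$, the claim follows with $\alpha_s:=\lambda T/|J|$.
\end{proof}

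For $\epsilon\in\{\tau^{-1/2},\tau^{-3/4}\}$, say that $\phi$ is \emph{$(\epsilon,n)$-flat} if there is a polynomial $q(t)=\frac12\alpha t^2+\beta t$ such that
\begin{equation}\label{eq:flat}
|p-q'(t)|\lessapprox\epsilon\,(1+|t|)\qquad\text{for }t^2\leq\tau^n,\ p\in\partial\phi(t).
\end{equation}
In that case $\alpha\to2$ and $\beta\to0$, by \eqref{eq:phi}. Flatness holds as soon as Lemma~\ref{lem:coarse} gives the bound $\lessapprox\epsilon s$ for all $1\leq s\leq\tau^{n/2}$. Indeed, we then have $|\alpha_s-\alpha_{s'}|\lessapprox\epsilon$ for $s\leq s'\leq2s$. There are only $O(\log\tau)$ dyadic scales, so we may take $\alpha=\alpha_1$ and $\beta\in\partial\phi(0)$.

Flatness propagates away from the tube, because there is so little mass outside it.

\begin{Lemma}\label{lem:prop}
Let $\phi$ be $(\epsilon,n)$-flat, with $6\leq n\leq18$. If $|a|\leq4$, $1\leq N\leq\tau^{n-5}$ and $t^2+|z|\leq N$, then
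$$|w(t+a,z)-w(t,z)-q(t+a)+q(t)|\lessapprox\epsilon\sqrt N.$$
\end{Lemma}

\begin{proof}
The function $\tilde w(t,z):=w(t+a,z)-q(t+a)+q(t)$ is convex, and $\mu_{\tilde w}$ is a translate of $\mu_w$. For $1\leq N\leq\tau^{n-1}$, let $\omega(N)$ be the supremum of $(\tilde w-w)_+$ on $\bar S_N$, and $b(N)$ its supremum on the part of $\bar S_N$ in the tube. By Lemma~\ref{lem:bounds} and \eqref{eq:flat},
\begin{equation}\label{eq:triv}
\omega(N)\lessapprox\sqrt N,\qquad b(N)\lessapprox\epsilon\sqrt N.
\end{equation}

Fix $\varepsilon\in(0,1/d)$, put $\Lambda:=\tau^\varepsilon$, and let $\Lambda\leq N\leq\tau^{n-1}$. Let $U$ be the part of $S_N$ outside the tube. By (M2), there is a convex $\chi\leq0$ on $S_N$, vanishing on $\partial S_N$, such that $\mu_\chi$ is the restriction of $2^d\mu_w$ to $U$. Lemma~\ref{lem:bounds}(i) and \eqref{eq:out} give
$$|\chi|^d\leq C_d|S_N|\,\mu_w(U)\lessapprox N^{m+1/2}\cdot\lambda\sqrt N\lessapprox N^d/\tau,$$
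so that $|\chi|\leq N/\Lambda$. Set
$$\theta:=\frac{\omega(N)}N+R^{-\gamma/3}\leq\frac12,\qquad\zeta:=(1-\theta)\big(\tilde w-b(N)\big)+\theta\chi.$$
By \eqref{eq:out}, $\mu_{\tilde w}\geq(1-\theta)^d\mu_w$ on $U$. Hence, by (M3),
$$\mu_\zeta\geq\big((1-\theta)^2+2\theta\big)^d\mu_w\geq\mu_w\qquad\text{on }U.$$
On $\partial S_N$ we have $\zeta\leq(1-\theta)(1+\theta)N\leq w$. In the tube we have $\zeta\leq(1-\theta)w\leq w+\theta$, since $w\geq-1$. By (M1), $\zeta\leq w+\theta$ on all of $S_N$, that is,
$$(1-\theta)\big(\tilde w-w-b(N)\big)\leq\theta\,(w+1-\chi).$$
On $S_{N/\Lambda}$ the right-hand side is at most $3\theta N/\Lambda$. Therefore
$$\omega(N/\Lambda)\leq b(N)+6\,\omega(N)/\Lambda+1/\tau.$$
In terms of $\bar\omega(N):=\omega(N)/\sqrt N$, this gives
$$\bar\omega(N)\leq6\Lambda^{-1/2}\,\bar\omega(\Lambda N)+\tau^{\varepsilon/2+o(1)}\epsilon.$$
For $1\leq N\leq\tau^{n-4}$, iterate this $k:=\lceil2/\varepsilon\rceil$ times, noting that $\tau^2\leq\Lambda^k\leq\tau^3$. With \eqref{eq:triv} at the last step, we obtain $\bar\omega(N)\leq\tau^{-1+o(1)}+\tau^{\varepsilon/2+o(1)}\epsilon$. As $\varepsilon$ is arbitrary, $\omega(N)\lessapprox\epsilon\sqrt N$.

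By Lemma~\ref{lem:bounds}(ii), the points $(t,z)$ and $(t+a,z)$ in the statement lie in $S_{N'}$ for some $N'\lessapprox N$. The bound on $\omega$ at $(t,z)$ gives one inequality. The same bound at $(t+a,z)$, with $-a$ in place of $a$, gives the other.
\end{proof}

Each of the last two lemmas improves the input of the other. Two rounds are enough.

\begin{Proposition}\label{prop:split}
The function $\phi$ is $(\tau^{-3/4},10)$-flat. With the corresponding $q$ and with $\Phi(z):=w(0,z)$,
$$|w(t,z)-q(t)-\Phi(z)|\lessapprox\tau^{-3/4}(1+|z|)^{1/2}\qquad\text{for }|t|\leq4,\ |z|\leq\tau^2.$$
\end{Proposition}

\begin{proof}
For $1\leq s\leq\tau^9$, apply Lemma~\ref{lem:coarse} with $N=\tau s^2$. By Lemma~\ref{lem:bounds}(i), we can take $\Gamma\lessapprox\sqrt N$. This shows that $\phi$ is $(\tau^{-1/2},18)$-flat.

Now let $1\leq s\leq\tau^5$ and $N=\tau^{3/2}s^2$. If $(t,z)\in S_N$ and $(p,\eta)\in\partial w(t,z)$, convexity and Lemma~\ref{lem:prop} with $a=\pm1$ give
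$$|p-q'(t)|\lessapprox1+\tau^{-1/2}\sqrt N\leq2\tau^{1/4}s.$$
So Lemma~\ref{lem:coarse} applies with $\Gamma\lessapprox\tau^{1/4}s$, and $\phi$ is $(\tau^{-3/4},10)$-flat. The last assertion is Lemma~\ref{lem:prop} at the point $(0,z)$, with $a=t$.
\end{proof}

\subsection{Main result}\label{sec:24}

The error in Proposition~\ref{prop:split} is much larger than the effect of order $1/\tau$ that we want to detect. It is small enough, however, to locate the preimage under $\partial w$ of a suitable cylinder up to a set of $\hat\mu$-measure $o(1)$. That preimage has measure of order $\tau$, so the relative error is $o(1/\tau)$.

\begin{Lemma}\label{lem:fine}
There are numbers $\Theta\sim\tau/2$ and $T'=T+O(\log\tau)$ such that
$$\Theta\,|\Pi|=\int_I(T'-\log|t|)\,dt+O(\tau^{-1/12})$$
for every interval $I\subset[-2,2]$ and every slope interval $\Pi$ for $I$.
\end{Lemma}

\begin{proof}
Let $N:=\tau^{11/10}$ and $\delta:=\tau^{-1/11}$. Since $\tau^{-3/4}\sqrt N=\tau^{-1/5}$, Proposition~\ref{prop:split} gives
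\begin{equation}\label{eq:delta}
|w(t,z)-q(t)-\Phi(z)|\leq\delta^2\qquad\text{on }[-4,4]\times D_{2N}.
\end{equation}
Define
$$\Psi(\eta):=\max_{z\in D_N}\big(\eta\cdot z-\Phi(z)\big),\qquad Q(z):=\frac{\Phi((1+\delta)z)-(1+\delta)\Phi(z)}\delta.$$
Let $(t,z)\in[-3,3]\times D_N$ and $(p,\eta)\in\partial w(t,z)$. Testing the subgradient inequality at $(t\pm\delta,z)$ and using \eqref{eq:delta}, we find
\begin{equation}\label{eq:p}
|p-q'(t)|\leq4\delta.
\end{equation}
Testing it at $(t,z')$ for $z'\in D_N$, we find
\begin{equation}\label{eq:Psi}
0\leq\Psi(\eta)-\big(\eta\cdot z-\Phi(z)\big)\leq2\delta^2.
\end{equation}
Testing it at $(t,(1+\delta)^{\pm1}z)$ and using \eqref{eq:Psi}, we find
\begin{equation}\label{eq:Q}
Q\big(z/(1+\delta)\big)-3\delta\leq\Psi(\eta)\leq Q(z)+3\delta.
\end{equation}

Put $Z_\sigma:=\{z\in D_N\setminus D_r:Q(z)\leq\sigma\}$. The function $\sigma\mapsto\nu(Z_\sigma)$ is nondecreasing, with values in $[0,12\log\tau]$. We can therefore fix $\sigma\in[1,2]$ such that
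$$\nu(Z_{\sigma+3\delta})-\nu(Z_{\sigma-3\delta})\leq C\delta\log\tau.$$
Set
$$J:=\{\Psi\leq\sigma\},\qquad Z^-:=Z_{\sigma-3\delta},\qquad Z^+:=(1+\delta)Z_{\sigma+3\delta}\cup(D_{(1+\delta)r}\setminus D_r).$$
These sets do not depend on $I$. The set $J$ is convex and contains the origin. By dilation invariance, $\nu(Z^\pm)=\nu(Z_\sigma)+O(\delta\log\tau)$.

Consider again $(t,z)$ and $(p,\eta)$ as above. If $z\in D_r$, then $\eta\in J$ by \eqref{eq:Psi}, and \eqref{eq:pair} holds. If $z\notin D_r$, then \eqref{eq:Q} and \eqref{eq:p}, the latter also applied at $(t_i,0)$, give
$$z\in Z^-\ \Rightarrow\ \eta\in J\ \Rightarrow\ z\in Z^+,\qquad\quad t\in I^{-8\delta}\ \Rightarrow\ p\in\Pi\ \Rightarrow\ t\in I^{8\delta}.$$

Next, with $\kappa:=12/N$, we claim that
\begin{equation}\label{eq:onto}
[-5,5]\times(1-\kappa)J\subset\partial w\big([-3,3]\times D_N\big).
\end{equation}
For $(p,\eta)$ in the left-hand side, maximize $pt+\eta\cdot z-w$ over $[-3,3]\times D_N$. The maximum is nonnegative. By \eqref{eq:p}, it is not attained at $t=\pm3$, since $q'(\pm3)\to\pm6$. If $|z|=N$, then $\Phi(z)\geq N-1$, and hence
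$$\eta\cdot z-\Phi(z)\leq(1-\kappa)(\Phi(z)+2)-\Phi(z)\leq-9,$$
whereas $pt-q(t)\leq7$. By \eqref{eq:delta}, the maximum is not attained there either. It is thus attained in the interior, which proves \eqref{eq:onto}.

Since $\Pi\subset[-5,5]$, the sets $E^\pm:=(I^{\pm\xi}\times D_r)\cup(I^{\pm8\delta}\times Z^\pm)$ satisfy
$$\partial w(E^-)\subset\Pi^\xi\times J,\qquad\Pi^{-\xi}\times(1-\kappa)J\subset\partial w(E^+).$$
With $\Theta:=|J|/\lambda$, this means that
\begin{equation}\label{eq:sandwich}
\hat\mu(E^-)\leq\Theta\,|\Pi^\xi|,\qquad(1-\kappa)^m\,\Theta\,|\Pi^{-\xi}|\leq\hat\mu(E^+).
\end{equation}
By \eqref{eq:in} and \eqref{eq:out}, with $T':=T+\nu(Z_\sigma)$,
$$\hat\mu(E^\pm)=\int_I(T'-\log|t|)\,dt+O(\delta\log\tau).$$
For $I=[0,1]$ we have $|\Pi|\to2$, so that $\Theta\sim\tau/2$. The errors in \eqref{eq:sandwich} caused by $\kappa$ and $\xi$ are then $O(\tau^{-1/10})$. As $\delta\log\tau=O(\tau^{-1/12})$, the lemma follows.
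\end{proof}

It remains to sum these small changes over all scales.

\begin{Theorem}\label{th:main}
Let $d\geq2$, and let $u$ satisfy Assumption~A. Then exactly one of the following holds as $|x|\to\infty$:
\begin{itemize}
\item[(i)] $u(x)=O(|x|^{3/2})$;
\item[(ii)] there are $c>0$ and a unit vector $e_*$ such that
$$u(x)=\frac{c\,(x\cdot e_*)^2}{\log|x|}+O\Big(\frac{|x|^2}{(\log|x|)^{13/12}}\Big).$$
\end{itemize}
\end{Theorem}

\begin{proof}
The two cases exclude each other. If (i) fails, the second alternative of Proposition~\ref{prop:dich} holds. The map $h\mapsto R_h$ is continuous and tends to infinity, so every large $R$ is of the form $R_h$. Define
$$E(R):=\frac{u(Re_*)+u(-Re_*)}{2R^2},\qquad\psi(\tau):=-\log E(e^\tau).$$
By Proposition~\ref{prop:dich}(iii), $E(R)\sim1/\rho$. Thus $\psi(\tau)=\log\rho+o(1)=o(\tau)$. The functions $u(R\,\cdot)/h$ are uniformly Lipschitz on bounded sets, and $|e-e_*|\leq R^{-1+o(1)}$. Hence
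\begin{equation}\label{eq:axis}
\frac{u(Rte_*)}h=\phi(t)+\frac{y_0\cdot e}P\,t+O(R^{-1/2})\qquad\text{for }|t|\leq2.
\end{equation}

Apply Lemma~\ref{lem:fine} to $I=[-t,t]$, and integrate over $0<t<s$. For $1\leq s\leq2$, this gives
$$\Theta\big(\phi(s)+\phi(-s)\big)=s^2\big(T'+\tfrac32-\log s\big)+O(\tau^{-1/12}).$$
Divide by the same identity for $s=1$ and use \eqref{eq:axis}, whose linear term cancels. Since $T'=\tau+O(|\psi(\tau)|+\log\tau)$, we obtain
\begin{equation}\label{eq:ode}
\psi(\tau+\log s)-\psi(\tau)=\frac{\log s}\tau+O\Big(\tau^{-13/12}+\frac{|\psi(\tau)|}{\tau^2}\Big),\qquad1\leq s\leq2.
\end{equation}
As $\psi=o(\tau)$, the right-hand side is $O(1/\tau)$, and so $\psi=O(\log\tau)$. The error in \eqref{eq:ode} is therefore $O(\tau^{-13/12})$, which is summable. Consequently, $\psi(\tau)-\log\tau$ converges at the rate $O(\tau^{-1/12})$. In other words, for some $c>0$,
\begin{equation}\label{eq:E}
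E(R)=\frac c\tau\big(1+O(\tau^{-1/12})\big),\qquad\rho\sim\frac\tau c,\qquad h\sim\frac{cR^2}\tau.
\end{equation}

By Proposition~\ref{prop:split}, $\phi=q+O(\tau^{-2/3})$ on $[-1,1]$. Since $\phi\geq-1/\tau$, evaluating at $t=-\beta/\alpha$ shows that $\beta=O(\tau^{-1/3})$. Together with \eqref{eq:axis} and $|y_0|/P\lessapprox\tau^{-1/2}$, this yields
$$u(Rte_*)=R^2E(R)\,t^2+O(h\tau^{-1/3})\qquad\text{for }|t|\leq1.$$
Finally, if $|x|\leq R$ and $y\in\partial u(x)$, then $v(y)\leq x\cdot y\leq u(2x)\leq Ch$. By Proposition~\ref{prop:dich}(ii), the component of $y$ orthogonal to $e_*$ has norm at most $R^{o(1)}$. For $|x|=R$ it follows that $|u(x)-u((x\cdot e_*)e_*)|\leq R^{1+o(1)}$, and \eqref{eq:E} gives (ii).
\end{proof}

We make no claim that the exponent $13/12$ is optimal.

\section{Some further properties of entire solutions}\label{sec:3}

We draw three consequences. The first is the answer to the question in \cite{WL}.

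\begin{Corollary}\label{cor:WL}
Let $d\geq2$, and let $u\geq0=u(0)$ be an entire convex Alexandrov solution of \eqref{eq:main} with $k=1$ in \eqref{eq:WL}. Then, for some $c>0$,
$$M(R)=\frac{cR^2}{\log R}\Big(1+O\big((\log R)^{-1/12}\big)\Big).$$
Every $c>0$ occurs.
\end{Corollary}

\begin{proof}
Growth exponent $2$ rules out case (i) of Theorem~\ref{th:main}. Solutions with $k=1$ exist by \cite[Theorem~1.2]{WL}. The rescaling $s^{-1-1/d}u(sx)$ preserves \eqref{eq:main} and multiplies $c$ by $s^{1-1/d}$.
\end{proof}

The solutions with $k=2$ in \cite{WL} show that the exponent $3/2$ in Theorem~\ref{th:main} cannot be lowered.

Our second result describes the sublevel sets of the conjugate function. In the plane, their width was known to be comparable to $(\log h)^2$ \cite[Corollary~B.3]{WL}. In every dimension, the same law holds for the volume of the cross-section, with an explicit constant.

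\begin{Proposition}\label{prop:cross}
In case (ii) of Theorem~\ref{th:main}, as $h\to\infty$,
\begin{equation}\label{eq:cross}
\operatorname{diam}K_h\sim\Big(\frac{32\,c\,h}{\log h}\Big)^{1/2},\qquad|K_h\cap e_*^\perp|\sim\frac{a_{d-1}}{8c}(\log h)^2.
\end{equation}
\end{Proposition}

\begin{proof}
The first formula follows from $\Delta(h)^2=16h/\rho$ and \eqref{eq:E}. For the second, keep the notation of the proof of Lemma~\ref{lem:fine}. Since $w^*(p,\eta)\geq\Psi(\eta)$, we have $\{w^*\leq1\}\subset\R\times J$. By \eqref{eq:onto} and \eqref{eq:delta}, for $|p|\leq1$ and $\eta\in(1-\kappa)J$,
$$w^*(p,\eta)\leq\max_t\big(pt-q(t)\big)+\Psi(\eta)+\delta^2\leq3.$$
In view of \eqref{eq:wstar},
$$K_h\subset y_0+\R e+AJ,\qquad y_0+[-P,P]e+(1-\kappa)AJ\subset K_{3h}.$$
Now $e\to e_*$ and $|y_0|=o(P)$. Also $|\eta|\lessapprox1$ on $J$ by Lemma~\ref{lem:bounds}(ii), so $AJ$ lies in a ball of radius $R^{o(1)}$ about the origin. The hyperplane $e_*^\perp$ therefore crosses the second cylinder away from its ends, and
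$$|K_h\cap e_*^\perp|\leq(1+o(1))\,|AJ|\leq(1+o(1))\,|K_{3h}\cap e_*^\perp|.$$
Since $|AJ|=\Theta\lambda\det A=a_m\Theta\rho\sim a_m\tau^2/(2c)$ and $\tau\sim\frac12\log h$, the result follows.
\end{proof}

Our last result concerns Gauss curvature flows. The graph of a convex function $V$ on an open convex set $\Omega\subset\R^d$ translates vertically with unit speed, under the flow by the cube root of the Gauss curvature, when
\begin{equation}\label{eq:transl}
\det D^2V=(1+|\nabla V|^2)^{(d-1)/2}\qquad\text{in }\Omega;
\end{equation}
see \cite{Ur}.

\begin{Corollary}
Let $V\in C^2(\Omega)$ be a convex solution of \eqref{eq:transl} with $\nabla V(\Omega)=\R^d$, normalized by $0\in\Omega$ and $V\geq0=V(0)$. Then either $V(y)\geq|y|^3/C-C$ on $\Omega$ for some $C>0$, or there are $c>0$ and a unit vector $e_*$ such that the sets $K_h=\{V\leq h\}$ satisfy \eqref{eq:cross}.
\end{Corollary}

\begin{proof}
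The function $u:=V^*$ is finite on $\R^d$ and solves $\det D^2u=(1+|x|^2)^{(1-d)/2}$. It thus satisfies Assumption~A. Apply Theorem~\ref{th:main} and Proposition~\ref{prop:cross}, noting that $u(x)=O(|x|^{3/2})$ gives the cubic lower bound by conjugation.
\end{proof}

We have not addressed the existence of translators of the second kind. Nor do we determine the shape of the cross-sections $K_h\cap e_*^\perp$ for $d\geq3$, of which only the volume enters our argument.

\begin{thebibliography}{99}

\bibitem{dBGH} E.~del Barrio, A.~Gonz\'alez-Sanz and M.~Hallin, A note on the regularity of optimal-transport-based center-outward distribution and quantile functions, \textit{J. Multivariate Anal.} 180 (2020), 104671.

\bibitem{BGT} N.~H. Bingham, C.~M. Goldie and J.~L. Teugels, \textit{Regular Variation}, Cambridge University Press, 1987.

\bibitem{CL} L.~Caffarelli and Y.~Y. Li, An extension to a theorem of J\"orgens, Calabi, and Pogorelov, \textit{Comm. Pure Appl. Math.} 56 (2003), 549--583.

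\bibitem{Cal} E.~Calabi, Improper affine hyperspheres of convex type and a generalization of a theorem by K.~J\"orgens, \textit{Michigan Math. J.} 5 (1958), 105--126.

\bibitem{CGHH} V.~Chernozhukov, A.~Galichon, M.~Hallin and M.~Henry, Monge--Kantorovich depth, quantiles, ranks and signs, \textit{Ann. Statist.} 45 (2017), 223--256.

\bibitem{CCK} B.~Choi, K.~Choi and S.~Kim, Translating surfaces under flows by sub-affine-critical powers of Gauss curvature, arXiv:2104.13186.

\bibitem{CW} K.-S. Chou and X.-J. Wang, Entire solutions of the Monge--Amp\`ere equation, \textit{Comm. Pure Appl. Math.} 49 (1996), 529--539.

\bibitem{DS} P.~Daskalopoulos and O.~Savin, On Monge--Amp\`ere equations with homogeneous right-hand sides, \textit{Comm. Pure Appl. Math.} 62 (2009), 639--676.

\bibitem{Fi} A.~Figalli, \textit{The Monge--Amp\`ere Equation and Its Applications}, European Mathematical Society, 2017.

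\bibitem{Fi2} A.~Figalli, On the continuity of center-outward distribution and quantile functions, \textit{Nonlinear Anal.} 177 (2018), 413--421.

\bibitem{JW} H.~Jian and X.-J. Wang, Existence of entire solutions to the Monge--Amp\`ere equation, \textit{Amer. J. Math.} 136 (2014), 1093--1106.

\bibitem{Jo} K.~J\"orgens, \"Uber die L\"osungen der Differentialgleichung $rt-s^2=1$, \textit{Math. Ann.} 127 (1954), 130--134.

\bibitem{Po} A.~V. Pogorelov, On the improper convex affine hyperspheres, \textit{Geom. Dedicata} 1 (1972), 33--46.

\bibitem{RW} R.~T. Rockafellar and R.~J.-B. Wets, \textit{Variational Analysis}, Springer, 1998.

\bibitem{Ur} J.~Urbas, Complete noncompact self-similar solutions of Gauss curvature flows I. Positive powers, \textit{Math. Ann.} 311 (1998), 251--274.

\bibitem{WL} Q.~Wang and W.~Li, A singular Monge--Amp\`ere equation and the center-outward median, arXiv:2612.45031.

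\end{thebibliography}

\end{document}
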